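\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remar}[prop]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathrm{Perf}}
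\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tp}{\mathrm{top}}

\title[Rational structures beyond connective dg-algebras]{Rational structures on periodic cyclic homology beyond connective dg-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend A.~Konovalov's theorem on the lattice conjecture to several classes of non-connective dg-algebras, including all formal proper ones. We then show that it has no extension to all proper dg-algebras, whatever functor is used in place of topological K-theory. Periodic cyclic homology of finite-dimensional dg-algebras with cohomology in degrees $0$ and $1$ has no natural structure over any proper subfield of $\bbC$, and the same holds for smooth dg-algebras. In one family of examples, $\HP_1$ is a line on which an automorphism acts by a prescribed root of unity.
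\end{abstract}

\maketitle

\section{Introduction}

The de Rham cohomology of a complex variety has a rational structure, whether or not the variety is smooth or proper. For a dg-category $T$ over $\bbC$, the role of de Rham cohomology is played by the periodic cyclic homology $\HP(T)$. Katzarkov, Kontsevich and Pantev \cite{KKP} conjectured that $\HP(T)$ has a natural rational structure when $T$ is smooth and proper. Blanc \cite{Bla} constructed a candidate, the topological K-theory $\rK^\tp(T)$. We write $LC$ for the class of dg-categories satisfying the lattice conjecture, that is, those for which the Chern character $\rK^\tp(T)\otimes\bbC\ra\HP(T)$ is an equivalence.

Konovalov \cite[Theorem 1.1]{Kon} proved that $LC$ contains $\Perf(B)$ if $B$ is connective and either $B$ is proper or $\rH^0(B)$ is a nilpotent extension of a commutative algebra of finite type. No smoothness is required. He deduced the conjecture for derived schemes and for many categories of local systems. In this paper, we ask how far the connectivity assumption can be relaxed.

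A \emph{weighted} dg-algebra is a dg-algebra with an additional grading $B=\bigoplus_{w\in\bbZ}B_w$ preserved by the differential. We say that it has \emph{slope} $\alpha\in\bbQ$ if $\rH^i(B_w)=0$ for $i>\alpha w$. In this case we form the ordinary graded algebra
$$
\Delta(B)=\bigoplus_{\alpha w\in\bbZ}\rH^{\alpha w}(B_w).
$$
A connective dg-algebra placed in weight $0$ has slope $0$, and $\Delta(B)=\rH^0(B)$. A formal dg-algebra has a model of slope $1$, with weight equal to degree, and $\Delta(B)=\rH^*(B)$.

\begin{theo}\label{positive}
The class $LC$ contains the following dg-categories.

a) $\Perf(B)$, where $B$ is weighted of some slope and $\Delta(B)$ is finite-dimensional. This includes all formal proper dg-algebras.

b) $\Perf(B)$, where $B$ is weighted of some slope and $\Delta(B)$ is commutative of finite type modulo a nilpotent homogeneous ideal. This includes all formal dg-algebras with finitely generated graded-commutative cohomology.

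c) Any dg-category generated by a set of objects $S_i$ with $\Ext^{<0}(S_i,S_j)=0$ and $\dim\Hom(S_i,S_j)=\delta_{ij}$.
\end{theo}

This suggests that every proper dg-algebra might have a rational structure on $\HP$, if not Blanc's, then some other natural one. Our main result is that this is false.

Let $k\subset\bbC$ be a subfield. A \emph{natural $k$-structure} on a class of dg-algebras is a choice of $k$-subspaces $F_n(B)\subset\HP_n(B)$ with $F_n(B)\otimes_k\bbC\simeq\HP_n(B)$, preserved by homomorphisms of dg-algebras in the class. Any functor $F$ with values in complexes over $k$, together with a natural map $F\ra\HP$ which becomes an equivalence on the class after extending scalars to $\bbC$, gives such a structure. We impose no localization property, multiplicativity or compatibility with Betti cohomology.

\begin{theo}\label{negative}
Let $\cP$ be the class of finite-dimensional dg-algebras with cohomology in degrees $0$ and $1$, and let $\cS$ be the class of smooth connective dg-algebras.

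a) Neither $\cP$ nor $\cS$ has a natural $k$-structure for any proper subfield $k\subset\bbC$.

b) Let $\zeta$ be a primitive $m$-th root of unity, $m\ge2$. There is a dg-algebra $B\in\cP$ with an automorphism $\theta$ of order $m$, such that
$$
\dim\HP_0(B)=4,\qquad \dim\HP_1(B)=1,
$$
and $\theta$ acts on $\HP_1(B)$ as multiplication by $\zeta$. There is also a dg-algebra in $\cS$ with $\HP_0\simeq\HP_1\simeq\bbC$ and an automorphism of order $m$ acting on both groups by $\zeta$.
\end{theo}

Thus the bound $\rH^{>0}(B)=0$ in Konovalov's theorem cannot be raised by even one degree, for any choice of functor. Moreover, neither smoothness nor properness can be removed from the conjecture of \cite{KKP}. Part b) shows that the failure persists when $\HP$ is finite-dimensional: for $m\ge3$, a single automorphism excludes even a real structure. None of our examples is both smooth and proper, and we do not settle the conjecture in that case.

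The lattice conjecture has also been proved for various stacks \cite{HLP, ES, Kh} and for categories of coherent complexes and singularity categories \cite{BW, Kh, BS}. For smooth finite-dimensional dg-algebras it follows from a theorem of Orlov, see \cite[\S6.1]{Kon}; additive invariants of such algebras are studied further in \cite{Goo}. In the negative direction, it is observed in \cite[\S6.3]{Kon} that the groups of Engel and Marcinkowski \cite{EM} have group algebras outside $LC$. That observation concerns Blanc's functor, whereas Theorem~\ref{negative} excludes all candidates at once. Efimov \cite{Ef} showed that generalized Hodge-to-de Rham degeneration also fails for dg-algebras that are only smooth or only proper.

Behind parts a) and b) of Theorem~\ref{positive} is the following extension of \cite[Theorem 1.2]{Kon}. Here $\rK^\st$ is Blanc's semi-topological K-theory.

\begin{theo}\label{nil}
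Let $v\colon B\ra A$ be a map of weighted dg-algebras of the same slope, such that $\Delta(v)$ is surjective with nilpotent kernel. Then $v$ induces equivalences on $\rK^\st$, $\rK^\tp$ and $\HP$.
\end{theo}

The source of Theorem~\ref{negative} is that a class in $\rK_0\otimes\bbC$ can vanish in $\HH_0$ while its Galois conjugates do not. Infinite tensor products make this asymmetry visible in $\HP$. We recover finite presentation by methods from group theory, namely wreath products as in \cite{Cor} and amalgamation with an acyclic object as in \cite{BDM}. We then pass to finite-dimensional dg-algebras by the construction of Neeman, Ranicki and Schofield \cite{NRS}.

\subsubsection*{Structure of the paper}
Section~2 collects the formal properties of the invariants. In Section~3, we prove Theorems~\ref{positive} and~\ref{nil}. Section~4 reduces Theorem~\ref{negative} to statements about finitely presented algebras, which are proved in Sections~5 and~6. The last section contains examples and consequences.

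\subsubsection*{Conventions}
Everything is linear over $\bbC$, and modules are right modules. Dg-algebras are graded cohomologically, so connective means $\rH^{>0}=0$. A dg-algebra is proper if its total cohomology is finite-dimensional, and finite-dimensional if its underlying vector space is. An algebra is a unital dg-algebra concentrated in degree $0$. Invariants of a dg-category are those of its category of perfect modules. Generation means generation under shifts, cones and retracts.

\section{Properties of the invariants}

In this section, $H$ stands for any one of $\rK^\st$, $\rK^\tp$ and $\HP$. We recall four facts and derive two fiber sequences from them.

\smallskip
(P1) The functor $H$ takes exact sequences of dg-categories to fiber sequences \cite{Bla, Kel}. The functors $\rK^\st$ and $\rK^\tp$ commute with filtered colimits.

\smallskip
(P2) If $\cC$ is a dg-category with connective morphism complexes and $I\subset\rH^0\cC$ is a nilpotent ideal, then $H(\cC)\simeq H(\rH^0\cC/I)$. For finitely many objects, this is \cite[Theorem 1.2]{Kon} and Goodwillie's theorem \cite{G85}. The general case follows by a filtered colimit for K-theory. For $\HP$, one applies Goodwillie's theorem to the unitalization of $\bigoplus_{X,Y}\cC(X,Y)$.

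\smallskip
(P3) If the morphism complexes of $\cC$ have an additional grading by non-negative integers, compatible with composition, then $H(\cC_0)\simeq H(\cC)$. Indeed, $H(\cC)\simeq H(\cC\otimes\bbC[u])$, by the $\mathbb A^1$-invariance of topological realization \cite{Bla} and by the K\"unneth formula for mixed complexes \cite{Kas}. The functor $f\mapsto u^{\deg f}f$ is then a homotopy between the identity and the projection to $\cC_0$.

\smallskip
(P4) For a $\bbZ$-graded algebra, Connes' operator $S$ vanishes on the part of $\HC_*$ of non-zero weight \cite{G85}. Hence, given any family of compatible gradings, $\HP$ is computed by the part of the mixed complex which has weight zero for all of them.

\smallskip
For a weighted dg-algebra $B$, let $\Perf^\gr(B)$ be the category of perfect weighted modules, and let $\langle1\rangle$ be the shift of weight. The next lemma is a form of the triangle for orbit categories in \cite{Tab}.

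\begin{lemm}\label{orbit}
There is a natural fiber sequence
$$
H(\Perf^\gr(B))\xrightarrow{\ 1-\langle1\rangle\ }H(\Perf^\gr(B))\lra H(B).
$$
\end{lemm}

\begin{proof}
Adjoin a central variable $t$ of degree $0$ and weight $-1$. The functor
$$
\Perf^\gr(B[t])\lra\Perf^\gr(B[t^{\pm1}])\simeq\Perf(B)
$$
is a localization. Its kernel is generated by the cones $B\langle w\rangle$ of $t$, so it is $\Perf^\gr(B[\epsilon])$, where $\epsilon$ has degree $1$ and $\epsilon^2=0$. By (P3), applied to the gradings by powers of $t$ and of $\epsilon$, the source and the kernel both have the same invariants as $\Perf^\gr(B)$. The resolution of a $B$-module $M$ by $M[t]\langle1\rangle\ra M[t]$ identifies the first map.
\end{proof}

\begin{lemm}\label{loc}
Let $\Lambda$ be an algebra and $\Sigma$ a finite set of maps between finitely generated projective $\Lambda$-modules. Let $T_\Sigma\subset\Perf(\Lambda)$ be generated by their cones, and let $\Lambda[\Sigma^{-1}]$ be the universal localization. There is a natural fiber sequence
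$$
H(T_\Sigma)\lra H(\Lambda)\lra H(\Lambda[\Sigma^{-1}]).
$$
\end{lemm}

\begin{proof}
The quotient $\Perf(\Lambda)/T_\Sigma$ is generated by the image of $\Lambda$. The endomorphism dg-algebra of this image is connective, and its $\rH^0$ is $\Lambda[\Sigma^{-1}]$, see \cite{NR, Dw}. Apply (P1) and (P2).
\end{proof}

\section{Non-connective cases of the lattice conjecture}

In this section, we prove the positive results. The point is that the category of weighted modules can have a connective set of generators even when $B$ is not connective.

\subsection{Weighted dg-algebras}

\begin{prop}\label{shear}
If $B$ has slope $\alpha$, there is a natural equivalence
$$
H(\Perf^\gr(B))\simeq H(\Perf^\gr(\Delta(B))).
$$
\end{prop}

\begin{proof}
Write $\alpha w=n_w+r_w$ with $n_w\in\bbZ$ and $0\le r_w<1$. Let $\cC$ be the full dg-subcategory on the generators $P_w=B\langle w\rangle[n_w]$, $w\in\bbZ$. Then
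$$
\rH^j\cC(P_w,P_{w'})=\rH^{j+n_{w'}-n_w}(B_{w'-w}),
$$
and this group vanishes for $j>r_{w'}-r_w$. So $\cC$ is connective, and $\rH^0\cC(P_w,P_{w'})=0$ unless $r_{w'}\ge r_w$.

Since $\alpha$ is rational, $r_w$ takes finitely many values. The morphisms with $r_{w'}>r_w$ therefore form a nilpotent ideal in $\rH^0\cC$. We have $r_{w'}=r_w$ exactly when $\alpha(w'-w)\in\bbZ$, and then the space of morphisms is $\Delta(B)_{w'-w}$. So the quotient by this ideal is the category of the modules $\Delta(B)\langle w\rangle$, and (P2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
By (P2), the map $\Delta(v)$ induces an equivalence on $H(\Perf^\gr(-))$. By Proposition~\ref{shear}, so does $v$. Now apply Lemma~\ref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}, a) and b)]
All the maps above come from dg-functors, so they commute with the Chern character. It is thus enough to show that $\Perf^\gr(\Delta(B)/I)\in LC$ for some nilpotent homogeneous ideal $I$.

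In case a), let $I$ be the radical, which is homogeneous because it is stable under automorphisms. Then $\Perf^\gr(\Delta(B)/I)$ is a direct sum of copies of $\Perf(\bbC)$. Topological K-theory commutes with this sum by (P1). So does $\HP$, because the Hochschild homology is concentrated in degree $0$.

In case b), the category is $\Perf([X/\mathbb G_m])$ for an affine scheme $X$ of finite type. By \cite[Theorem A]{Kh}, perfect complexes on the quotient of a finite type scheme by a torus satisfy the lattice conjecture. For the assertion about formal dg-algebras, note that the odd elements of a finitely generated graded-commutative algebra generate a nilpotent ideal.
\end{proof}

\subsection{Categories generated by simple objects}

We use the following theorem of Burklund and Levy \cite[Theorem 1.1]{BL}. Let $E$ be a coconnective ring spectrum such that $\pi_0E$ is regular coherent and $\tau_{\le-1}E$ has Tor-amplitude in homological degrees $\le-1$ over $\pi_0E$. Then $\pi_0E\ra E$ is an equivalence on connective K-theory.

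\begin{proof}[Proof of Theorem~\ref{positive}, c)]
Let $\cC$ be the full dg-subcategory on the objects $S_i$, and let $\cC_0$ be the category with the same objects spanned by their identity maps. As above, $\cC_0\in LC$. We show that $\cC_0\ra\cC$ is an equivalence on $\rK^\st$ and on $\HP$.

For $\rK^\st$, we may assume that there are finitely many objects. Let $R$ be a smooth commutative algebra and $E=\mathrm{REnd}(\bigoplus S_i)\otimes R$. Then $\pi_0E$ is a finite product of copies of $R$, and all the homotopy groups of $E$ are projective over it. So $\rK_n(\pi_0E)\simeq\rK_n(E)$ for $n\ge0$. Replacing $R$ by Laurent polynomial rings over it, we get the same for $n<0$ from Bass's fundamental theorem. This suffices, because $\rK^\st$ can be computed using only smooth $R$ \cite[Theorem 3.18]{Bla}.

For $\HP$, take a strictly unital minimal $A_\infty$-model of $\cC$. An operation $m_n$ applied to morphisms of positive degree has value in degree at least $2$, so this model is augmented over $\cC_0$. The cobar construction of its bar construction is a dg-model $\cC_0\oplus I$ with $I$ in degrees $\ge1$. The relative cyclic homology is computed by Connes' complex, the sum over $n\ge0$ of the cyclic coinvariants of $I^{\otimes(n+1)}[n]$, with tensor products over $\cC_0$. This complex lies in cohomological degrees $\ge1$. So the relative $\HC_j$ vanishes for $j\ge0$, and the relative $\HP$ is zero.
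\end{proof}

\section{From finitely presented algebras to finite-dimensional dg-algebras}

In this section, we associate with a finitely presented algebra $D$ a dg-algebra in each of the classes $\cP$ and $\cS$.

Call a finite-dimensional subspace $V\subset D$ \emph{large} if it contains $1$, generates $D$, and the relations between its elements are generated by $1_V=1$ and by the kernel of $V\otimes V\ra D$. Every finite-dimensional subspace lies in a large one. To see this, enlarge it to a generating subspace $V_0\ni1$, choose $n$ bounding the degrees of a finite set of defining relations on $V_0$, and take $V=V_0^n$. If a finite group acts on $D$, we can choose $V$ stable under it.

For a large $V$, let $\Lambda_V$ be the finite-dimensional triangular algebra with indecomposable projective modules $P_0,P_1,P_2$ and
$$
\End(P_i)=\bbC,\qquad\Hom(P_0,P_1)=\Hom(P_1,P_2)=V,\qquad\Hom(P_0,P_2)=V^2\subset D.
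$$
Composition is multiplication in $D$. Let $\Sigma$ consist of the two maps $1\colon P_0\ra P_1$ and $1\colon P_1\ra P_2$. Inverting them identifies the three projective modules and the two copies of $V$. Since $V$ is large, $\Lambda_V[\Sigma^{-1}]\simeq M_3(D)$; compare \cite{NRS}.

Let $B_V$ be the endomorphism dg-algebra of the direct sum of the two cones. It is finite-dimensional. Both maps in $\Sigma$ are injective, so their cones resolve modules of projective dimension at most one. Hence $B_V\in\cP$. A homomorphism $\varphi\colon D\ra D'$ with $\varphi(V)\subset V'$ induces a homomorphism $B_V\ra B_{V'}$.

\begin{prop}\label{finite}
There are a natural isomorphism and a natural exact sequence
$$
\HP_1(B_V)\simeq\HP_0(D)/\bbC[1],\qquad 0\ra\HP_1(D)\ra\HP_0(B_V)\ra\bbC^3\ra\HP_0(D),
$$
where $[1]$ is the class of the unit, and the last map sends each basis vector to $[1]$.
\end{prop}

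\begin{proof}
We have $\HP_1(\Lambda_V)=0$, and $\HP_0(\Lambda_V)$ has the basis $[P_0],[P_1],[P_2]$. Apply Lemma~\ref{loc}.
\end{proof}

For the class $\cS$, choose a finite presentation of $D$. Let $\widetilde D$ be the semi-free dg-algebra with the given generators in degree $0$ and one generator of degree $-1$ killing each relation. It has finitely many cells, so it is smooth. It is connective with $\rH^0(\widetilde D)=D$, so $\HP(\widetilde D)\simeq\HP(D)$. Every endomorphism of $D$ lifts to $\widetilde D$. An action of a finite group lifts too, if the spaces of generators and relations are chosen stable under it.

\begin{coro}\label{transfer}
Suppose that $\cP$ or $\cS$ has a natural $k$-structure. Then, for any finitely many endomorphisms $\varphi_i$ of a finitely presented algebra $D$, the space $\HP_0(D)/\bbC[1]$ has a $k$-form stable under all $\varphi_i$.
\end{coro}

\begin{proof}
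In the case of $\cP$, choose large subspaces $V\subset V'$ with $\varphi_i(V)\subset V'$. The identity of $D$ and the $\varphi_i$ induce homomorphisms $B_V\ra B_{V'}$, all of which respect the $k$-forms. The first one is an isomorphism on $\HP_1$, so it identifies the two forms.

In the case of $\cS$, lift the $\varphi_i$ to $\widetilde D$. The subspace $\bbC[1]$ is the image of $\HP_0(\bbC)$, so it is defined over $k$, and we take the quotient form.
\end{proof}

\section{Wreath products and subfields of $\bbC$}

In this section, we prove Theorem~\ref{negative}, a).

Let $G$ be Thompson's group $F$, acting on the set $X$ of dyadic rationals in $(0,1)$. It is finitely presented, it is transitive on $X$ and on two-element subsets of $X$, and the stabilizer of $1/2$ is isomorphic to $G\times G$, see \cite{CFP}. For an algebra $A$, put
$$
A\wr G=A^{\otimes X}\rtimes G.
$$
Here the infinite tensor product is the union of the finite ones along the unit maps. The following lemma is the analogue for algebras of a criterion in \cite{Cor}.

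\begin{lemm}\label{wreath}
If $A$ is finitely presented, so is $A\wr G$.
\end{lemm}

\begin{proof}
Fix $g_0\in G$ moving $1/2$. In the free product $A*\bbC[G]$, require $A$ to commute with the stabilizer of $1/2$ and with $g_0Ag_0^{-1}$. This takes finitely many relations, and the quotient maps to $A\wr G$. In the quotient, the map $a\mapsto gag^{-1}$ depends only on $g(1/2)$. By transitivity on two-element subsets, the images for distinct points commute. These maps define the inverse homomorphism.
\end{proof}

\begin{lemm}\label{idem}
For every complex $\lambda\ne1/2$, there is a finitely presented algebra $A$ with $A=\bbC\oplus[A,A]$ and an idempotent $p\in A$ with $p-\lambda\in[A,A]$.
\end{lemm}

\begin{proof}
Put $\nu=1/(2\lambda-1)$. Let $R$ be the quotient of $U(\mathfrak{sl}_2)$ by the relation $h^2+2h+4fe=\nu^2-1$. The adjoint action on $R$ is semisimple with invariants $\bbC$, and $[R,R]=[\mathfrak{sl}_2,R]$. So $R=\bbC\oplus[R,R]$, and the same holds for $A=M_2(R)$. The matrix
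$$
\Omega=\begin{pmatrix}h&2f\\2e&-h\end{pmatrix}
$$
has zero matrix trace, so it lies in $[A,A]$. It satisfies $(\Omega+1)^2=\nu^2$. Take $p=\frac12+\frac1{2\nu}(\Omega+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}, a)]
Choose $\lambda\notin k$ and an automorphism $\sigma$ of $\bbC$ over $k$ with $\lambda'=\sigma(\lambda)\ne\lambda$. Let $A$ and $p$ be as in Lemma~\ref{idem}, and put $\cA=A\wr G$.

The contraction $t\mapsto t/2$ embeds $X$ into itself and embeds $G$ as the subgroup supported on $[0,1/2]$. It defines a unital endomorphism $\psi$ of $\cA$. The image of $\psi$ commutes with the copy of $A$ at the point $3/4$. We obtain a homomorphism
$$
\mu\colon A\otimes\cA\lra\cA,\qquad a\otimes u\mapsto a_{3/4}\,\psi(u),
$$
and a non-unital endomorphism $\psi_p=\mu(p\otimes-)$.

By the K\"unneth formula, $\psi$ and $\psi_p$ act on $\HH_*(\cA)$ as $\mu_*([1]\otimes-)$ and $\mu_*([p]\otimes-)$. Since $[p]=\lambda[1]$ in $\HH_0(A)$, we have $\psi_p=\lambda\psi$ on $\HH_*(\cA)$. Thus, for every $c\in\bbC$, the endomorphism
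$$
1-c(\psi_p-\lambda\psi)
$$
of the mixed complex of $\cA$ is a quasi-isomorphism. It is therefore invertible on $\HP_0(\cA)$.

Suppose that $\cP$ or $\cS$ has a natural $k$-structure. The unitalization $D\simeq\bbC\times\cA$ is finitely presented by Lemma~\ref{wreath}, and $\HP_0(D)/\bbC[1]=\HP_0(\cA)$. By Corollary~\ref{transfer}, this space has a $k$-form stable under $\psi$ and $\psi_p$. So it has a $\sigma$-semilinear automorphism commuting with both. Conjugating by it, we find that $1-c(\psi_p-\lambda'\psi)$ is invertible for every $c$ as well.

Let $\tau$ be the trace on $\cA$ which is the tensor power of the normalized trace of $A$ on $A^{\otimes X}$ and vanishes on $A^{\otimes X}g$ for $g\ne1$. It gives a functional on $\HP_0(\cA)$ with
$$
\tau([1])=1,\qquad\tau\psi=\tau,\qquad\tau\psi_p=\lambda\tau.
$$
For $c=1/(\lambda-\lambda')$, this non-zero functional vanishes on the image of $1-c(\psi_p-\lambda'\psi)$. This is a contradiction.
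\end{proof}

\section{Automorphisms of finite order}

In this section, we prove Theorem~\ref{negative}, b). We first construct an infinitely generated algebra with the required action on $\HP$, and then make it finitely presented. Fix $m\ge2$ and a primitive root $\zeta\in\mu_m$. We write $\bbC_\zeta$ for a line on which $\theta$ acts by $\zeta$.

\subsection{Twisted cyclic complexes}

Let $N$ be a weighted algebra, and write $|a|$ for the weight of $a$. Let $N^{(m)}$ be the algebra of matrices over $N$, indexed by $\bbZ/m$, whose $(i,j)$-entry involves only weights congruent to $j-i$. It has an automorphism $\theta$ lowering both indices by one. Homogeneous generators and relations of $N$ lift to a presentation of $N^{(m)}$ by a quiver with $m$ vertices. So $N^{(m)}$ is finitely generated or finitely presented whenever $N$ is.

Compute the cyclic module of $N^{(m)}$ relative to the diagonal idempotents. A chain consists of a starting index $i\in\bbZ/m$ and a tensor $a_0\otimes\dots\otimes a_n$ of total weight divisible by $m$. For $q\in\mu_m$, sum over $i$ with coefficients $q^i$. This identifies the $q$-eigenspace of $\theta$ with the cyclic module on such tensors whose last face is
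$$
a_0\otimes\dots\otimes a_n\longmapsto q^{|a_n|}a_na_0\otimes a_1\otimes\dots\otimes a_{n-1},
$$
and whose cyclic operator is twisted in the same way. Let $C(N;q)$ be its part of total weight zero, and write $\HH_*(N;q)$ and $\HP_*(N;q)$ for the resulting homology groups. By (P4), $\HP_*(N;q)$ is the $q$-eigenspace of $\HP_*(N^{(m)})$.

For $\lambda\in\mu_m$, define
$$
N_\lambda=\bbC\langle a,b,x,y\rangle/(ba-\lambda ab+yx-xy-1),\qquad |a|=1,\quad|b|=-1,\quad|x|=|y|=0.
$$
Call a mixed complex \emph{free} if it is quasi-isomorphic to a direct sum of shifts of the exterior algebra on Connes' differential. Free mixed complexes have zero $\HP$. They are stable under direct sums and under tensoring with any mixed complex.

\begin{lemm}\label{block}
Let $q\in\mu_m$. If $q=\lambda$, the class of $1$ in $\HH_0(N_\lambda;q)$ is zero. If $q\ne\lambda$, the unit splits $\bbC$ off the mixed complex $C(N_\lambda;q)$, with a free complement.
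\end{lemm}

\begin{proof}
In $\HH_0(N_\lambda;q)$ we have $ba=q\,ab$ and $yx=xy$. So $1=(q-\lambda)ab$, which gives the first claim.

Order words by length and then lexicographically, with $b$ the largest letter. The leading word $ba$ of the relation has no self-overlap. Hence the words avoiding $ba$ form a basis of $N=N_\lambda$, and the presentation gives a bimodule resolution
$$
0\lra N\otimes N\lra N\otimes\langle a,b,x,y\rangle\otimes N\lra N\otimes N\lra N\lra0,
$$
see \cite{CS}. The same holds for the associated graded algebra $\gr N$ of the filtration by length, which is defined by the quadratic part of the relation. So the twisted Hochschild homology of both algebras vanishes above degree $2$.

We compute $\HP$ by the argument of Block \cite{Blo}. By (P4), $S$ vanishes on the part of positive length of the cyclic homology of $C(\gr N;q)$. On this part $\HC_j$ embeds into $\HH_{j+1}$, so it is zero for $j\ge2$. The filtration is increasing and exhaustive, so the cyclic homology of $C(N;q)/C(\bbC;q)$ also vanishes for $j\ge2$. Therefore $\HP_0(N;q)$ is the line spanned by the unit, and $\HP_1(N;q)=0$.

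Next, $\HH_2(N;q)$ is a space of elements $u\in N$ subject to one equation for each generator. The equations for $x$ and $y$ say that $u$ commutes with $y$ and $x$. Multiplication of a basis word by $x$ or $y$ is concatenation, so $u\in\bbC[x]\cap\bbC[y]=\bbC$. The boundary of $u=1$ is
$$
(q-\lambda)\,a\otimes b+(1-\lambda/q)\,b\otimes a.
$$
Hence $\HH_2(N;q)=0$ for $q\ne\lambda$.

For such $q$, the mixed complex has homology only in degrees $0$ and $1$. It is thus determined by Connes' differential $\HH_0\ra\HH_1$, whose kernel is $\HP_0$ and whose cokernel is $\HP_1$. By the computation above, this map is surjective, with one-dimensional kernel spanned by the unit. This is the second claim.
\end{proof}

From now on, put $N=\bigotimes_{\lambda\in\mu_m\setminus\{\zeta\}}N_\lambda$ and $J=N^{\otimes\bbZ}\rtimes\bbZ$. Here $\bbZ$ shifts the tensor factors and has weight zero. The algebra $J$ is finitely generated.

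\begin{prop}\label{J}
We have $\HP_0(J^{(m)})\simeq\HP_1(J^{(m)})\simeq\bbC_\zeta$.
\end{prop}

\begin{proof}
The algebra $N^{\otimes\bbZ}$ has one grading for each of its factors $N_\lambda$. By (P4), we may replace $C(N^{\otimes\bbZ};q)$ by its part of weight zero in every factor. By the K\"unneth formula, this part is the infinite tensor product of the mixed complexes $C(N_\lambda;q)$, formed along the unit maps.

If $q\ne\zeta$, infinitely many factors have $\lambda=q$. By Lemma~\ref{block}, the corresponding transition maps are zero on homology, so the product is acyclic. If $q=\zeta$, every factor is the sum of the unit and a free mixed complex, and so is the product.

It follows that $(N^{\otimes\bbZ})^{(m)}$ has $\HP_0=\bbC_\zeta$ and $\HP_1=0$. The generator comes from the diagonal idempotents, so it is fixed by the shift. Finally, apply Lemma~\ref{orbit} to $J^{(m)}=(N^{\otimes\bbZ})^{(m)}\rtimes\bbZ$, graded by the group $\bbZ$. Its graded modules are the modules over $(N^{\otimes\bbZ})^{(m)}$, and $\langle1\rangle$ acts as the shift. So the first map in that lemma is zero on $\HP_*$.
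\end{proof}

\subsection{Finite presentation}

The following lemma is a version of Waldhausen's theorem on Laurent extensions \cite{Wal}. We give a proof that applies to $\HP$.

\begin{lemm}\label{HNN}
Let $R\subset U$ be a unital subalgebra with $U=R\oplus M$ as $R$-bimodules, and suppose that $\HP(U)=0$. Let $D$ be obtained from $U$ by freely adjoining an invertible element $z$ commuting with $R$. Then there is a natural isomorphism $\HP_n(D)\simeq\HP_{n-1}(R)$.
\end{lemm}

\begin{proof}
Let $\Lambda$ be the triangular algebra whose modules are tuples $(Y,Z,f_1,f_2)$, where $Y$ is an $R$-module, $Z$ is a $U$-module, and $f_1,f_2\colon Y\ra Z$ are $R$-linear. The maps $f_1,f_2$ are corepresented by two maps of projective modules. Let $\Sigma$ consist of these. The modules over $\Lambda[\Sigma^{-1}]$ are the tuples with $f_1,f_2$ invertible, so $\Lambda[\Sigma^{-1}]\simeq M_2(D)$, with $z=f_2f_1^{-1}$.

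The cones of the maps in $\Sigma$ are $E_1=(R,U,\iota,0)$ and $E_2=(R,U,0,\iota)$, where $\iota$ is the inclusion. Morphisms between them are computed by the complexes
$$
\Hom_R(Y,Y')\oplus\Hom_U(Z,Z')\lra\Hom_R(Y,Z')^{\oplus2},\qquad(r,u)\mapsto(uf_i-f_i'r)_{i=1,2},
$$
in degrees $0$ and $1$. For $\End(E_1)$, this is the map $R\oplus U\ra U\oplus U$ given by $(r,u)\mapsto(u-r,0)$. Its kernel is $R$, and its image has the bimodule complement $0\oplus U$. For $\Hom(E_1,E_2)$, it is the injective map $(r,u)\mapsto(u,-r)$, and its image has the bimodule complement $0\oplus M$. The other two cases are symmetric.

The kernels and these complements form a quasi-isomorphic subalgebra of $\mathrm{REnd}(E_1\oplus E_2)$. It is a trivial square-zero extension of $R\times R$. By (P3), $\HP(T_\Sigma)\simeq\HP(R)^{\oplus2}$. Lemma~\ref{loc} now gives a fiber sequence
$$
\HP(R)^{\oplus2}\lra\HP(R)\oplus\HP(U)\lra\HP(D),
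$$
in which each summand maps identically to $\HP(R)$. Since $\HP(U)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}, b)]
Let $L$ be the Leavitt algebra, generated by $s_1,s_2,t_1,t_2$ with relations $t_is_j=\delta_{ij}$ and $s_1t_1+s_2t_2=1$. For the grading $\deg s_i=1$, $\deg t_i=-1$, the part of $\HH_*(L)$ of degree zero vanishes \cite[Theorem 4.4]{AC}. By the K\"unneth formula and (P4), $\HP(A\otimes L)=0$ for every algebra $A$.

Put $W=(N\wr G)\otimes L$, with weights coming from $N$ only. By Lemma~\ref{wreath}, $W^{(m)}=(N\wr G)^{(m)}\otimes L$ is finitely presented, and $\HP(W^{(m)})=0$.

Choose $g\in G$ moving $1/2$. The orbit $O$ of $1/2$ under $\langle g\rangle$ is infinite, so the subalgebra $N^{\otimes O}\rtimes\langle g\rangle\subset W$ is isomorphic to $J$. Choose linear functionals on $N$ and on $L$ taking $1$ to $1$, the first vanishing in non-zero weights. Define $W\ra J$ by discarding the group elements outside $\langle g\rangle$ and applying these functionals to $L$ and to the factors indexed by $X\setminus O$. This is a retraction of $J$-bimodules which preserves weights.

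We can therefore apply Lemma~\ref{HNN} to $J^{(m)}\subset W^{(m)}$. The resulting algebra $D$ is finitely presented, because $J^{(m)}$ is finitely generated. The automorphism $\theta$ extends to $D$ by $\theta(z)=z$, and Proposition~\ref{J} gives
$$
\HP_0(D)\simeq\HP_1(D)\simeq\bbC_\zeta.
$$
An equivariant model $\widetilde D$ is the required smooth example.

For the proper example, take $B=B_V$ for a $\theta$-stable large subspace $V\subset D$. The class $[1]\in\HP_0(D)$ comes from $W^{(m)}$, so it is zero. By Proposition~\ref{finite}, $\HP_1(B)\simeq\bbC_\zeta$ and $\dim\HP_0(B)=4$.
\end{proof}

\section{Some examples and consequences}

\subsection{Hearts of finite length}

Theorem~\ref{positive}, c) applies to any dg-category with a bounded t-structure whose heart has finite length and whose simple objects have only scalar endomorphisms.

\begin{coro}
The class $LC$ contains the bounded derived category and the singularity category of any finite-dimensional algebra. It also contains the bounded derived category of holonomic D-modules on a smooth variety, and $\Perf(C^*(M,\bbC))$ for any path-connected space $M$.
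\end{coro}

\begin{proof}
The two derived categories are generated by their simple objects, and the last category is generated by the free module. These generators satisfy the assumptions of part c). The singularity category is a quotient of the derived category by the perfect complexes, so part a) and (P1) apply.
\end{proof}

\subsection{Calabi--Yau and geometric examples}

Neither a Calabi--Yau structure nor an embedding into the derived category of a variety is enough to restore a rational structure.

\begin{coro}
Let $B$ and $\theta$ be the proper example of Theorem~\ref{negative}, b), with $m\ge3$.

a) For every $d$, the trivial extension $B\oplus B^*[-d]$ is a finite-dimensional $d$-Calabi--Yau dg-algebra whose $\HP_1$ has no real form invariant under automorphisms.

b) There are a smooth projective variety $Y$ and an object of $\Perf(Y)$ generating a subcategory equivalent to $\Perf(B)$. This subcategory is not in $LC$.
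\end{coro}

\begin{proof}
The automorphism $\theta$ extends to the trivial extension, which has the same $\HP$ by (P3). For b), the category $\Perf(B)$ is a full subcategory of $\Perf(\Lambda_V)$. The latter is proper and has a full exceptional collection, so it embeds fully faithfully into $\Perf(Y)$ for some smooth projective $Y$ \cite{Orl}. If $\Perf(B)$ were in $LC$, then $\rK^\tp_1(B)\otimes\bbQ$ would be a rational line on which $\theta$ acts by $\zeta$.
\end{proof}

\begin{remar}
This dg-algebra $B$ is proper and has no cohomology in negative degrees. So the assumption on weights in Theorem~\ref{positive}, a) and the assumption on $\Hom(S_i,S_j)$ in part c) cannot be omitted.
\end{remar}

\end{document}
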